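\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\pa}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\ip}[2]{\left<#1,#2\right>}
\newcommand{\pf}{\noindent{\bf Proof:}\ \ }
\newcommand{\epf}{\hfill$\Box$\medskip}

\title{\bf The Degasperis--Procesi hierarchy, rational dressing,
and density of parametric solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holm and Qiao obtained parametric solutions of the Degasperis--Procesi (DP)
hierarchy from finite-dimensional constrained systems. This paper proves that
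these solutions are dense. For every negative or positive equation of the
hierarchy, every smooth solution with momentum $m>0$, on a domain which is convex
in the reciprocal coordinates, is a $C^\infty$ limit of real parametric solutions
on compact subsets. No boundary condition, decay, periodicity, analyticity or
smallness is assumed. The eigenvalues in the constraint can be taken from any
sequence of distinct nonzero real numbers fixed in advance. Moreover, the
approximating solutions can be written in closed form by means of rational
functions and exponentials. In particular, the result holds for the DP equation
$m_t+um_x+3mu_x=0$, $m=u-u_{xx}$, and for the 5th-order equation
$m_t=(4\pa-5\pa^3+\pa^5)m^{-2/3}$.
\end{abstract}

\noindent{\it AMS Subject: 37K10; 35Q53; 35A35}

\section{Introduction}

The nonlinearization of Lax pairs \cite{Cao,MS} reduces an integrable nonlinear
evolution equation to ordinary differential equations. One fixes $N$ eigenvalues
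and ties the potential to the corresponding eigenfunctions by a constraint. Each
choice gives a finite-dimensional family of solutions. It is natural to ask how
much of the solution space these families fill.

The Degasperis--Procesi (DP) equation \cite{DP}
\begin{equation}
m_t+um_x+3mu_x=0,\qquad m=u-u_{xx}, \label{DP}
\end{equation}
has the 3rd-order spectral problem $\psi_{xxx}=\psi_x-\la m\psi$ \cite{DHH}.
Holm and Qiao \cite{HQ} (see also \cite{Qiao}) placed it in a hierarchy whose
first positive member is
\begin{equation}
m_t=4(m^{-2/3})_x-5(m^{-2/3})_{xxx}+(m^{-2/3})_{xxxxx}. \label{fifth}
\end{equation}
Their main result is that two constrained systems in $\R^{6N}$ produce
solutions, called parametric, of the negative and the positive equations. Later
work gave the multipeakons \cite{LS}, the $N$-solitons \cite{Mat}, the inverse
scattering transform \cite{CIL}, theta function solutions of the hierarchy
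\cite{HZFQ}, and its correspondence with the Kaup--Kupershmidt hierarchy
\cite{KLOQ}. To our knowledge, no family of special solutions has been shown to
be dense in the smooth solutions of these equations.

For other equations there are density results of several kinds. Finite-gap
potentials are dense among periodic Hill potentials \cite{MO}. The loop group
method \cite{SW,TU} constructs the solutions whose wave function converges near
its essential singularity, and in that class one can approximate by rational
loops. Domrin \cite{Dom} developed a local inverse scattering method for
holomorphic solutions. Recently, Quaschner and Steneker \cite{QS} showed that
finite jets of initial data are realized by finite-gap solutions for the KdV and
Kaup--Boussinesq classes, and for an open set of jets in the Camassa--Holm class.
These results concern periodic data, analytic solutions, or jets at a point. In
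contrast, for linear equations with constant coefficients Malgrange \cite{Mal}
proved that exponential polynomial solutions are dense in {\em all} smooth
solutions on a convex domain.

The present paper proves a nonlinear version of Malgrange's theorem for the whole
DP hierarchy. It has two parts:
\begin{itemize}
\item every smooth solution with $m>0$, on a domain which is convex in the
reciprocal coordinates, is a $C^\infty$ limit on compact sets of elementary
solutions of soliton type;
\item every solution of soliton type is a parametric solution in the sense of
\cite{HQ}, with eigenvalues taken from an arbitrarily prescribed sequence.
\end{itemize}
Thus the constrained systems, for a single sequence of eigenvalues, already give
all these solutions up to closure. The precise statement is
Theorem~\ref{main}.

The paper is arranged in the following way. Section 2 defines the hierarchy and
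its parametric solutions. Section 3 describes a solution by two formal wave
matrices, at $\la=0$ and $\la=\infty$, using the reduction of Drinfeld and
Sokolov \cite{DS}. These series need not converge, which is the main difficulty.
In section 4 we realize them by exact, non-holomorphic solutions of the Lax pair
and make them convergent by a small $\db$-dressing \cite{ZM}. Section 5 passes to
rational loops, as in \cite{SW,TU}, and gives the closed form. Section 6 obtains
the constraints by interpolation and proves the density theorem.

\section{Spectral problem and the hierarchy}

\subsection{Notation}

Let $E_{ij}$ be the $3\times3$ matrix units and $E=E_{31}$. The spectral problem
is $\Psi_x=U\Psi$, and we use the matrices
\[
U=U_0-\la mE,\qquad
U_0=\begin{pmatrix}0&1&0\\0&0&1\\0&1&0\end{pmatrix},\qquad
B=\begin{pmatrix}-1&0&1\\0&-1&0\\1&0&0\end{pmatrix}.
\]
Put $X^\star(\la)=B^{-1}X(-\la)^TB$, so that $(XY)^\star=Y^\star X^\star$. We
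call $X$ {\em real} if $\overline{X(\bar\la)}=X(\la)$. A real $X$ is {\em skew}
if $X^\star=-X$, and {\em orthogonal} if $X^\star X=I$. The matrix $U$ is skew.
The constant skew matrices are spanned by $U_0$ and the two lower triangular
matrices
\[
L_1=E_{11}+E_{31}-E_{33},\qquad L_2=E_{21}+E_{32}.
\]
We also need
\[
C=U_0-\la E,\qquad Z=C-\tfrac12L_2,\qquad P_0=I-U_0^2,\qquad \Pi=P_0-\tfrac13I.
\]
The matrices $C$ and $Z$ are skew, with characteristic polynomials
$\mu^3-\mu+\la$ and $\mu^3+\la$. The matrix $P_0=P_0^\star$ is the spectral
projector onto the kernel of $U_0$.

We write $[X]_a$ for the coefficient of $\la^a$ in a series $X$, and $X_{>0}$,
$X_{\le0}$ for its parts with $a>0$, $a\le0$. On formal Laurent series in $1/\la$
we use the degree
\[
\deg(\la^aE_{ij})=3a+j-i,
\]
the degree of a series being the largest degree of its terms. The operation
$\star$ preserves it, and multiplication by $Z$ raises it by exactly one. We have
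$\deg X\le0$ if and only if $X$ is a power series in $1/\la$ with $X(\infty)$
lower triangular.

The gauge transform of a matrix 1-form $A$ by $T$ is $T^{-1}AT-T^{-1}dT$. The
next lemma is the reduction of \cite{DS} in our setting.

\begin{lemma}\label{DSlem}
Let $m>0$ be smooth. There is an orthogonal series $T$ of degree $0$, whose
coefficients are differential polynomials in $m^{\pm1/3}$, such that $T(\infty)$
has the diagonal $(m^{-1/3},1,m^{1/3})$ and
\[
U':=T^{-1}UT-T^{-1}T_x=m^{1/3}Z+\sum_{j<0}h_jZ^j .
\]
The series $\cZ=TZT^{-1}$ is the only real formal solution of
$\cZ_x=[U,\cZ]$, $\cZ^3=-\la I$.
\end{lemma}

\pf Conjugation $\sigma$ by $Z$ has order three and preserves the degree. So the
real series split into $\fz=\ker(1-\sigma)$ and $\fz'=\ker(1+\sigma+\sigma^2)$.
The two projections commute with $\star$ and do not raise the degree. Here $\fz$
is the field of real Laurent series in $Z^{-1}$. The map
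$X\mapsto[Z,X]=(\sigma X-X)Z$ is a bijection of $\fz'$ which raises the degree by
exactly one.

The gauge $\exp(-\frac13L_1\log m)$ turns $U$ into $m^{1/3}Z$ plus terms of
degree $\le0$. Suppose that the $\fz'$-part $X$ has degree $\le-k$, $k\ge0$.
Solve $m^{1/3}[Z,Y]=-X$ in $\fz'$. Then $Y$ is skew, $\deg Y\le-k-1$, and after
the gauge $e^Y$ the $\fz'$-part has degree $\le-k-1$. The product of all these
gauges is $T$. Even powers of $Z$ are absent from $U'$ because $U'$ is skew.

Next we note that
\begin{equation}
X_x-[U',X]\in\fz\quad\Longrightarrow\quad X\in\fz. \label{cent}
\end{equation}
Indeed, the $\fz'$-part $X'$ satisfies $X'_x=[U',X']$, and if $X'\neq0$ the right
side has larger degree than the left. Hence, for any solution $\cZ$, the series
$T^{-1}\cZ T$ is a cube root of $Z^3$ in the real field $\fz$, and so equals $Z$.
\epf

In particular,
\begin{equation}
\cZ=m^{-1/3}(E_{12}+E_{23})-\la m^{2/3}E+(\deg\le0),\qquad
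([\cZ^{-1}]_{-1})_{13}=-m^{-2/3}. \label{lead}
\end{equation}

\subsection{Zero curvature representations}

Throughout, $n$ is either a negative odd integer or an integer $n\ge5$ prime to
$6$. A {\em solution of the $n$-th equation} is a smooth pair $(m,V)$ with $m>0$
and
\begin{equation}
U_t-V_x+[U,V]=0,\qquad
V=\begin{cases}6(\cZ^n)_{>0}+\la cE,& n>0,\\
(\la^n\cP)_{\le0}+\la cE,& n<0.\end{cases} \label{zc}
\end{equation}
Here $c$ is a real function, and $\cP=S\Pi S^{-1}$ for some orthogonal formal
power series $S=I+O(\la)$ with smooth coefficients. The coefficients of $\cP$ are
the nonlocal variables of the negative equations.

Put $\Delta=V-6\cZ^n$ for $n>0$ and $\Delta=V$ for $n<0$. Then $\deg\Delta\le1$
and $\Delta_x-[U,\Delta]=U_t$. The terms of degree 2 give
\begin{equation}
\Delta=-uU+(\deg\le0),\qquad c=um,\qquad\mbox{where }u:=-([\Delta]_0)_{12}.
\label{u}
\end{equation}
By (\ref{cent}), the matrix $T^{-1}VT-T^{-1}T_t$ lies in $\fz$. So $T$
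transforms the flat form $A=U\,dx+V\,dt$ into
\begin{equation}
6Z^n\,dt+m^{1/3}(dx-u\,dt)Z+\sum_{j<0,\ j\ {\rm odd}}\alpha_jZ^j, \label{abel}
\end{equation}
where the first term is omitted for $n<0$. By flatness all the scalar 1-forms in
(\ref{abel}) are closed. Thus every equation has the form $m_t+um_x+3mu_x=0$, and
has a reciprocal coordinate $y$ (cf.\ \cite{DHH}) given by
\begin{equation}
dy=m^{1/3}(dx-u\,dt). \label{y}
\end{equation}

For $n>0$ the function $u$ is a differential polynomial in $m^{\pm1/3}$. With
$c=um$, the matrix $V_x-[U,V]$ is $O(\la)$ and has degree $\le1$, so it is a
multiple of $\la E$. Hence (\ref{zc}) is a single evolution equation for $m$.

For $n=-1$ the matrix $[\cP]_1=[[S]_1,\Pi]$ runs through the constant skew
matrices which are off-diagonal with respect to $P_0$. These are
$-u(U_0-L_2)+vL_1$, so that
\[
V=\begin{pmatrix}v+\frac23\la^{-1}&-u&-\la^{-1}\\
u&-\frac13\la^{-1}&-u\\ v+\la um&0&-v-\frac13\la^{-1}\end{pmatrix}.
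\]
Now (\ref{zc}) says exactly that $v=u_x$ and that the DP equation (\ref{DP})
holds.

\begin{remark}\rm
The Lenard operators of \cite{HQ} are $K=4\pa-5\pa^3+\pa^5$ and
$J=3(2m\pa+\pa m)(\pa-\pa^3)^{-1}(m\pa+2\pa m)$. If $W_x=[U,W]$, elimination of
the other entries shows that $g=W_{13}$ and $r=W_{12}+W_{23}$ satisfy
\[
(\pa-\pa^3)r=\la(m\pa+2\pa m)g,\qquad Kg=3\la(2m\pa+\pa m)r.
\]
Apply this to $\cZ^{-1}$ and to $\cP$, which by section 3 may be taken to solve
$\cP_x=[U,\cP]$. We get the Lenard sequences
\[
G_j=-([\cZ^{-1}]_{-2j-1})_{13}\quad(j\ge0),\qquad
G_j=\tfrac16([\cP]_{-2j-2})_{13}\quad(j<0),
\]
with $G_0=m^{-2/3}$ and $G_{-1}=-\frac16$. The equation $m_t=JG_k$ of \cite{HQ}
is (\ref{zc}) with $n=6k-1$ for $k>0$ and with $n=2k+1$ for $k<0$. In particular
$n=5$ gives $m_t=KG_0$, which is (\ref{fifth}). Our definition normalizes the
constants of integration in the recursion, and it also includes the flows
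$n=6k+1$.
\end{remark}

\subsection{Parametric solutions}

Let $\la_1,\dots,\la_N$ be distinct nonzero real numbers and
$\La={\rm diag}(\la_1,\dots,\la_N)$. Let $\Phi_j=(q_{1j},q_{2j},q_{3j})^T$ and
$\Phi_j^*=(p_{1j},p_{2j},p_{3j})^T$ be real solutions of the Lax pair and its
adjoint,
\begin{equation}
d\Phi_j=A(\la_j)\Phi_j,\qquad d\Phi^*_j=-A(\la_j)^T\Phi_j^*. \label{lax}
\end{equation}
Put $Q_a=\sum_j\la_j^a\Phi_j\Phi_j^{*T}$. Its entries are the inner products
$\ip{\La^aq_i}{p_k}$ in $\R^N$. We call the solution {\em parametric}, with
eigenvalues $\la_1,\dots,\la_N$, if $\Phi_j$ and $\Phi_j^*$ can be chosen so that
\begin{align}
n>0:&\quad Q_a=-[\cZ^{-1}]_{-a}\quad(1\le a\le n);\label{par+}\\
n<0:&\quad Q_2=[\cZ]_0,\quad Q_1=-\Pi-m^{2/3}E,\quad
Q_{1-a}=-[\cP]_a\quad(1\le a\le-n).\label{par-}
\end{align}

These identities contain the constraints of \cite{HQ}. For $n>0$, (\ref{lead})
and (\ref{par+}) give
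\begin{equation}
m=\ip{\La q_1}{p_3}^{-3/2}, \label{barg}
\end{equation}
and $G_j=\ip{\La^{2j+1}q_1}{p_3}$ for $2j+1\le n$. For $n<0$ we get
\[
\ip{\La q_1}{p_3}=1,\qquad \ip{\La q_2}{p_1+p_3}=\ip{\La q_3}{p_2},\qquad
\ip{\La^2q_1}{p_2}=\ip{\La^2q_2}{p_3}=m^{-1/3}.
\]
So $(p,q)$ lies on the symplectic submanifold used in \cite{HQ}, and
\begin{equation}
m=2\,\frac{\ip{\La q_2}{p_2}-\ip{\La q_3}{p_1+p_3}}
{\ip{\La^2q_2}{p_3}+\ip{\La^2q_1}{p_2}}. \label{neum}
\end{equation}
For the DP equation, the identity for $Q_0$ shows that the Hamiltonian
$H=\ip{q_2}{p_1+p_3}+\ip{q_3}{p_2}$ of \cite{HQ} vanishes and that
\begin{equation}
u=\tfrac12\left(\ip{q_1}{p_2}+\ip{q_2}{p_3}\right). \label{upar}
\end{equation}
In each case the constraints turn (\ref{lax}) into autonomous ordinary
differential equations for $(p,q)$ in $x$ and in $t$. These are the nonlinearized
Lax pairs. We shall not need their Hamiltonian properties.

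\section{Formal wave matrices in reciprocal coordinates}

Write $z=(y,t)$. At the two points $e=0,\infty$ we use the local parameters
$w=\la$ and $w=1/\la$. Define the skew phases
\[
\theta_\infty=yZ+6tZ^n,\quad\theta_0=0\quad(n>0);\qquad
\theta_\infty=yZ,\quad\theta_0=t\la^n\Pi\quad(n<0).
\]
Let $D$ be a compact convex set in the $z$-plane. After a translation we assume
that $0$ is an interior point of $D$. Smoothness on $D$ means smoothness up to
the boundary, and $d$ acts on $z$ only.

Let $A$ be a skew 1-form on $D$ which is a Laurent polynomial in $\la$ with
smooth coefficients. We call $A$ {\em admissible} if there are orthogonal formal
power series $M_0$, $M_\infty$ in $w$, with smooth coefficients, such that
\begin{equation}
dM_e=AM_e-M_e\,d\theta_e,\qquad e=0,\infty, \label{wave}
\end{equation}
the matrix $M_\infty|_{w=0}$ is lower triangular with positive diagonal, and
$M_0|_{w=0}=e^{xU_0}$ for a smooth function $x(z)$. We call $M_e$ the {\em wave
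matrices}. By (\ref{wave}) an admissible form is flat: $dA=A\wedge A$.

\begin{theorem}\label{normal}
\begin{enumerate}
\item Let $(m,V)$ solve the $n$-th equation on an open set which $(y,t)$ maps
diffeomorphically onto a convex open set containing $D$. Then $A=U\,dx+V\,dt$ is
admissible on $D$.
\item Conversely, let $A$ be admissible. Then $x_y>0$, and in the coordinates
$(x,t)$ we have $A=U\,dx+V\,dt$ for a solution of the $n$-th equation, with
\[
m=x_y^{-3},\qquad u=x_t,\qquad \cZ=M_\infty ZM_\infty^{-1},\qquad
\cP=M_0\Pi M_0^{-1}.
\]
\end{enumerate}
\end{theorem}

\pf 1. Write $\alpha_j=d\eta_j$ in (\ref{abel}) and take
$M_\infty=T\exp(\sum\eta_jZ^j)$.

If $n>0$, then $A=U_0\,dx+O(\la)$, and we take for $M_0$ the solution of
$dM_0=AM_0$ which equals $e^{x(0)U_0}$ at $z=0$.

If $n<0$, the gauge $S$ turns $A$ into
$(U_0+O(\la))\,dx+(\la^n\Pi+O(\la))\,dt$. For $j\ge1$, a gauge $\exp(\la^{j-n}Y)$
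adds $\la^j[\Pi,Y]+O(\la^{j+1})$ to the $dt$-component. Therefore successive
orthogonal gauges of this kind remove the part of that component which is
off-diagonal with respect to $P_0$. Call the resulting form $A'$ and its
$dt$-component $V'$. The off-diagonal part $X$ of its $dx$-component satisfies
$X_t+[X,V']=0$. The lowest coefficient of $X$ would then commute with $\Pi$, so
$X=0$.

Hence $A'-d\theta_0=U_0\,dx+O(\la)$ is flat and commutes with $\Pi$. Let $F$ be
its formal fundamental solution with $F=e^{x(0)U_0}$ at $z=0$. It is orthogonal
and commutes with $\Pi$. The product of the gauges and $F$ is $M_0$.

2. By orthogonality the diagonal of $M_\infty|_{w=0}$ is $(a,1,a^{-1})$ with
$a>0$. Equation (\ref{wave}) at the two points gives
\[
A(\pa_y)=a(E_{12}+E_{23})-\la a^{-2}E+(\deg\le0),\qquad
A(\pa_y)=x_yU_0+O(\la).
\]
So $x_y=a$ and $A(\pa_y)=x_yU$ with $m=a^{-3}$. Since $D$ is convex,
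$z\mapsto(x,t)$ is injective. Now $A=U\,dx+V\,dt$ with $V=A(\pa_t)-x_tU$, and
$M_\infty ZM_\infty^{-1}=\cZ$ by Lemma~\ref{DSlem}. The $dt$-component of
(\ref{wave}) gives
\begin{align*}
n>0:&\quad V=O(\la),&&V=6\cZ^n-x_tU+(\deg\le0);\\
n<0:&\quad V=\la^nM_0\Pi M_0^{-1}+O(\la),&&V=-x_tU+(\deg\le0).
\end{align*}
This is (\ref{zc}) with $u=x_t$ and $S=M_0e^{-xU_0}$.
\epf

From now on we work with admissible forms on $D$. We write $A_\nu\to A$ if the
pole orders stay bounded and both the coefficients and the functions $x_\nu$
converge in $C^\infty(D)$.

\section{Dressing and convergent wave matrices}

Write $\db=\pa/\pa\bar\la$. A function of $(z,w)$ is {\em negligible} if it is
smooth and vanishes to infinite order on $w=0$. We call a smooth matrix function
$\beta$ on $D\times\CP$ a {\em dressing datum} for $A$ if it is real, negligible
at $0$ and $\infty$, and
\begin{equation}
\beta^\star=\beta,\qquad d\beta=[A,\beta]. \label{datum}
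\end{equation}

Such data arise as follows. Let $F$ be smooth and orthogonal, with
$dF=AF-F\,d\theta$ and $\theta$ holomorphic in $\la$. Then
$\beta=(\db F)F^{-1}$ is real and satisfies (\ref{datum}). To see this, apply
$\db$ to $FF^\star=I$, using $\db(F^\star)=-(\db F)^\star$, and to the equation
for $F$.

\subsection{Small dressing transformations}

\begin{lemma}\label{dress}
Let $A$ be admissible, and let $\beta_\nu$ be dressing data such that
$\beta_\nu\,d\bar\la\to0$ in $C^\infty(D\times\CP)$. For large $\nu$ there are
smooth orthogonal matrices $g_\nu$ on $D\times\CP$ with
$\db g_\nu=-g_\nu\beta_\nu$, such that
\[
A_\nu=dg_\nu\,g_\nu^{-1}+g_\nu Ag_\nu^{-1}
\]
is admissible and $A_\nu\to A$. Its wave matrices are $\hat g_{\nu,e}M_e$, where
$\hat g_{\nu,e}$ is the Taylor series of $g_\nu$ at $e$.
\end{lemma}

\pf We drop the index $\nu$. For a $(0,1)$-form $\alpha$ on the sphere, let
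$\mathcal T\alpha$ be its Cauchy--Green primitive which vanishes at $\infty$. The
operator $\mathcal T$ maps the H\"older space $C^{r,1/2}$ boundedly into
$C^{r+1,1/2}$. Consider the equation
\[
g+\mathcal T(g\beta\,d\bar\la)=I.
\]
For large $\nu$ the operator on the left is invertible on $C^{0,1/2}$. On each
$C^{r,1/2}$ it is then an injective compact perturbation of the identity, hence
invertible. It depends smoothly on $z$, and it tends to the identity together
with its $z$-derivatives. So $g$ is smooth, $\db g=-g\beta$, $g(\infty)=I$, and
$g\to I$ in $C^\infty$.

By uniqueness $g$ is real. Also $\db(gg^\star)=g(\beta^\star-\beta)g^\star=0$, so
$gg^\star=I$. Thus $g(z,0)$ is close to $I$ in the Lie group whose algebra is
spanned by $L_1,L_2,U_0$. It factors smoothly as $g(z,0)=b^{-1}e^{sU_0}$, with
$b(z)$ orthogonal and lower triangular, $b\to I$ and $s\to0$. Replace $g$ by
$bg$.

We have $\db A_\nu=g([A,\beta]-d\beta)g^{-1}=0$ for $\la\ne0,\infty$. Since
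$g^{\pm1}$ and $dg$ are bounded, $A_\nu$ is a skew Laurent polynomial whose pole
orders do not exceed those of $A$. Its coefficients converge by Cauchy's formula.
Since $\db g$ is negligible, $\hat g_e$ is a series in $w$ alone. So
$\hat g_eM_e$ are wave matrices for $A_\nu$, with $x_\nu=x+s$.
\epf

\subsection{Exact solutions with given asymptotics}

The next lemma is the key step, and it rests on the convexity of $D$.

\begin{lemma}\label{exact}
Let $A$ be admissible and $e\in\{0,\infty\}$. For some $\delta>0$ there is a
smooth orthogonal matrix $M$ on $D\times\{|w|<\delta\}$ which has the Taylor
series $M_e$ at $w=0$ and satisfies $dM=AM-M\,d\theta_e$ exactly for $w\neq0$.
\end{lemma}

\pf Write $\theta=\theta_e$. By Borel's lemma there is a real smooth matrix
$M^\flat$ with the Taylor series $M_e$. Then
\[
\omega=(M^\flat)^{-1}(AM^\flat-dM^\flat)-d\theta
\]
is negligible. On matrix-valued forms put
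$\nabla\alpha=e^\theta d(e^{-\theta}\alpha e^\theta)e^{-\theta}$. This is a
graded derivation, and the flatness of $A$ reads $\nabla\omega=\omega\wedge\omega$.
The matrix $M^\flat Y$ solves our equation if and only if $\nabla Y=\omega Y$.

{\em Step 1: a homotopy for $\nabla$ with polynomial bounds.} For $w\neq0$ we
have $\theta=\sum_i\ell_i(z)\varpi_i$. Here the $\ell_i$ are complex linear forms
in $z$, and the $\varpi_i$ are the spectral projectors of $Z$ or of $\Pi$. Those
of $Z$ are $\frac13(I+Z/k+Z^2/k^2)$ with $k^3=-\la$. All these quantities and
their $w$-derivatives are bounded by powers of $1/|w|$.

On the block $\varpi_i\alpha\varpi_j$ we have $\nabla=e^\ell\circ d\circ
e^{-\ell}$, where $\ell=\ell_i-\ell_j$. For a form $\alpha$ of degree $k\ge1$ in
this block define
\[
(\bh\alpha)(z)=\int_D\int_0^1e^{(1-s)\ell(z-\zeta)}s^{k-1}\,
\iota_{z-\zeta}\,\alpha\big(\zeta+s(z-\zeta)\big)\,ds\,d\tau(\zeta),
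\]
where $\iota$ is contraction and $\tau$ is the probability measure on $D$ with
density proportional to $e^{{\rm Re}\,\ell(\zeta)}$. The inner integral is
Poincar\'e's homotopy with centre $\zeta$, conjugated by $e^\ell$. Hence
\begin{equation}
\nabla\bh+\bh\nabla={\rm id}\qquad\mbox{on forms of degree }\ge1. \label{hom}
\end{equation}

Let $|\ell|$ be the norm of $\ell$. For $z\in D$, the set
$z+(D-z)/(1+|\ell|)$ lies in $D$, and on it
${\rm Re}\,\ell\ge{\rm Re}\,\ell(z)-{\rm diam}\,D$. Therefore
\[
\int_D\big|e^{(1-s)\ell(z-\zeta)}\big|\,d\tau(\zeta)\le
1+\frac{{\rm area}(D)\,e^{{\rm Re}\,\ell(z)}}
{\int_De^{{\rm Re}\,\ell(\zeta)}d\zeta}
\le1+e^{{\rm diam}\,D}(1+|\ell|)^2 .
\]
Derivatives of the kernel and of the density of $\tau$ in $z,w,\bar w$ only
produce factors bounded by powers of $1/|w|$.

Now sum over the blocks. The resulting operator $\bh$ does not depend on the
numbering of the projectors. So it is single-valued and smooth in $w\neq0$, and
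it preserves reality. Its norm on $C^r(D)$, and the norm of each of its
derivatives in $w,\bar w$, is bounded by a power of $1/|w|$.

{\em Step 2: solving $\nabla Y=\omega Y$.} Since $\omega$ is negligible, for
small $w$ the equation
\[
Y=I+\bh(\omega Y)
\]
is solved in $C^2(D)$ by a Neumann series. The solution is real and smooth in
$w\ne0$. The matrix $Y-I$ and its derivatives in $w,\bar w$ are $O(|w|^k)$ for
every $k$. Put $\alpha=\nabla Y-\omega Y$. By (\ref{hom}),
\[
\alpha=-\bh\nabla(\omega Y)
=-\bh(\omega\wedge\omega Y-\omega\wedge\nabla Y)=\bh(\omega\wedge\alpha).
\]
For small $w$ this forces $\alpha=0$. The equation $dY=[d\theta,Y-I]+\omega Y$
now gives the same estimates for all $z$-derivatives. So $Y-I$ is negligible.

{\em Step 3: orthogonality.} Put $M'=M^\flat Y$ and $R=M'^\star M'$. Then
$R^\star=R$, and $\nabla R=0$ because $A$ and $\theta$ are skew. Also $R-I$ is
negligible because $M_e$ is orthogonal. Define $R^{-1/2}$ by the binomial series.
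Then $M=M'R^{-1/2}$ has all the required properties.
\epf

We say that the wave matrices are {\em convergent} if they are the Taylor series
of functions which are smooth on $D\times\{|w|<\delta\}$ and holomorphic in $w$.

\begin{theorem}\label{conv}
Every admissible form is a limit of admissible forms with convergent wave
matrices.
\end{theorem}

\pf Fix a real smooth function $\chi$ with $\chi=1$ on $[0,\frac13]$ and $\chi=0$
on $[\frac23,\infty)$. Near each of the two points take $M$ from
Lemma~\ref{exact} and put
\[
\beta_\nu=\chi(\nu|w|)\,(\db M)M^{-1}.
\]
Put $\beta_\nu=0$ elsewhere. These are dressing data, and
$\beta_\nu\,d\bar\la\to0$ in $C^\infty$ because $\db M$ is negligible. Apply
Lemma~\ref{dress}. For $\nu|w|<\frac13$ we have
$\db(g_\nu M)=-g_\nu\beta_\nu M+g_\nu\db M=0$. So the new wave matrices are
convergent.
\epf

\section{Solutions of soliton type}

\subsection{Approximation by rational loops}

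The matrix $C$ is the spectral matrix of the constant potential $m=1$. We first
express both phases through it. Let $\kappa(\mu)=\mu(1-\mu^{-2})^{1/3}$ near
$\mu=\infty$. Let $\pi(\mu)=\frac23$ near $\mu=0$ and $\pi(\mu)=-\frac13$ near
$\mu=\pm1$.

\begin{lemma}\label{vac}
There are orthogonal matrices $S_e(w)$, holomorphic near $w=0$, with
$\deg(S_\infty-I)<0$ and $S_0(0)=I$, such that $C_e=S_e^{-1}CS_e$ satisfy
\[
\kappa(C_\infty)=Z,\qquad\pi(C_0)=\Pi .
\]
In particular, $C_e$ commutes with $\theta_e$.
\end{lemma}

\pf The matrix $C^{-1}=(I-C^2)/\la$ has degree $-1$. So $X=\kappa(C)$ is skew and
meromorphic near $\infty$, with $\deg(X-Z)<0$ and $X^3=C^3-C=-\la I$. Then
\[
S'=\tfrac13(I+XZ^{-1}+X^2Z^{-2})
\]
satisfies $XS'=S'Z$ and $\deg(S'-I)<0$.

Near $\la=0$, the matrix $X=\pi(C)+\frac13I$ is a holomorphic projector with
$X^\star=X$ and $X(0)=P_0$. Then $S'=XP_0+(I-X)(I-P_0)$ satisfies $XS'=S'P_0$ and
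$S'(0)=I$.

In the two cases $S'^\star S'$ commutes with $Z$ and with $P_0$ respectively, and
it is unipotent at $w=0$. Take $S_e=S'(S'^\star S')^{-1/2}$.
\epf

Let $A$ be an admissible form with convergent wave matrices. We say that $A$ is
of {\em soliton type} if
\begin{equation}
\Psi\gamma=M_e\,e^{\theta_e}S_e^{-1}\qquad\mbox{near }e=0,\infty. \label{sol}
\end{equation}
Here $\Psi$ is some solution of $d\Psi=A\Psi$ which is holomorphic and invertible
for $\la\in\C\setminus\{0\}$, and $\gamma(\la)$ is some rational matrix which is
holomorphic and invertible at $0$ and $\infty$.

\begin{theorem}\label{runge}
Every admissible form is a limit of forms of soliton type.
\end{theorem}

\pf By Theorem~\ref{conv} we may assume that the wave matrices of $A$ are
convergent. Let $d\Psi=A\Psi$ with $\Psi=I$ at $z=0$, and put
$\gamma_e=M_e|_{z=0}\,S_e^{-1}$. Then $\Psi$ and $\gamma_e$ are orthogonal, and
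\[
\Psi\gamma_e=M_e\,e^{\theta_e}S_e^{-1}\qquad\mbox{near }e.
\]

At $w=0$ the eigenvalues of $\gamma_e$ are positive. So the Cayley transforms
$(\gamma_e-I)(\gamma_e+I)^{-1}$ are skew and holomorphic near two disjoint closed
discs $|w|\le\delta$. By Runge's theorem there are rational matrices $X_\nu$
which converge to them uniformly on both discs at once. Averaging over the two
symmetries makes $X_\nu$ skew. Then $\gamma_\nu=(I+X_\nu)(I-X_\nu)^{-1}$ is
rational and orthogonal, and $\gamma_\nu\to\gamma_e$ on each disc.

Put
\[
k_\nu=\exp\big(\chi(|w|/\delta)\log(\gamma_e\gamma_\nu^{-1})\big)
\]
on the discs, and $k_\nu=I$ elsewhere. This matrix is orthogonal, and
$\beta_\nu=\db(\Psi k_\nu)\,(\Psi k_\nu)^{-1}$ is a dressing datum. It is
supported in two fixed annuli and tends to zero in $C^\infty$. Apply
Lemma~\ref{dress}.

The matrix $g_\nu$ is holomorphic near $0$ and $\infty$, so the new wave matrices
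$g_\nu M_e$ are convergent. The matrix $\Psi_\nu=g_\nu\Psi k_\nu$ is holomorphic
and invertible on $\C\setminus\{0\}$, and $d\Psi_\nu=A_\nu\Psi_\nu$. Near $e$ we
have $\Psi_\nu\gamma_\nu=g_\nu\Psi\gamma_e=(g_\nu M_e)e^{\theta_e}S_e^{-1}$,
which is (\ref{sol}).
\epf

\subsection{Closed form}

For a form of soliton type we fix a real polynomial $\rho(\la)$, with
$\rho(0)\ne0$, such that $\rho\gamma$, $\rho\gamma^{-1}$ and
$\rho\gamma C\gamma^{-1}$ are polynomials. The next theorem shows that the
solution has the same general shape as the $N$-solitons of \cite{Mat}.

\begin{theorem}\label{closed}
For a solution of soliton type there are a real constant $c_0$, complex linear
forms $\ell_1,\dots,\ell_k$ in $(y,t)$ and a rational function $R$ such that
\begin{equation}
x=y+c_0t+\log R(y,t,e^{\ell_1},\dots,e^{\ell_k}),\qquad m=x_y^{-3},\qquad u=x_t.
\label{elem}
\end{equation}
At zeros of the denominator of $R$ the formula is understood by continuity.
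\end{theorem}

\pf For $n>0$ let $\varphi(\mu)$ be the polynomial part of $6\kappa(\mu)^n$. For
$n<0$ let it be the sum of the principal parts of $(\mu-\mu^3)^n\pi(\mu)$ at
$0,\pm1$. Then $\vartheta(\mu)=y\mu+t\varphi(\mu)$ is real and odd, and
$\vartheta(C)$ is holomorphic on $\C\setminus\{0\}$.

By Lemma~\ref{vac}, the matrix $\theta_e-\vartheta(C_e)$ is skew and holomorphic
at $w=0$. At $\infty$ it has negative degree. Its value at $\la=0$ is a skew
polynomial in $U_0$, and so has the form $-(y+c_0t)U_0$.

By (\ref{sol}), the matrix $\Gamma=\Psi\gamma e^{-\vartheta(C)}$ equals
$M_ee^{\theta_e-\vartheta(C_e)}S_e^{-1}$ near $e$. Hence $\Gamma$ is rational in
$\la$, $\Gamma(\infty)$ is invertible and lower triangular, and
$\Gamma(0)=e^{sU_0}$ with $s=x-y-c_0t$.

The matrix $\Gamma_1=\Gamma(\infty)^{-1}\Gamma$ has three properties:
$\rho\Gamma_1$ is a polynomial, $\Gamma_1(\infty)=I$, and
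$\Gamma_1e^{\vartheta(C)}\gamma^{-1}$ has no poles at the zeros of $\rho$. They
form a finite linear system for the coefficients of $\rho\Gamma_1$. The entries
of the system are polynomials in $y$, $t$ and the exponentials
$e^{\vartheta(\mu_i)}$, where $\rho(\mu_i-\mu_i^3)=0$.

If $\Gamma_2$ is another solution of the system, then $\Gamma_2\Gamma_1^{-1}$ is
holomorphic on the whole sphere, so $\Gamma_2=\Gamma_1$. By Cramer's rule,
$\Gamma_1(0)$ is therefore rational in $y$, $t$ and these exponentials. Its first
row is a nonzero multiple of the first row $(1,\sinh s,\cosh s-1)$ of $e^{sU_0}$.
So $e^s$ is the sum of that row divided by its first entry.
\epf

\section{Density of the parametric solutions}

\begin{theorem}\label{interp}
Let $\la_1,\la_2,\dots$ be any sequence of distinct nonzero real numbers. Every
solution of soliton type is parametric with the eigenvalues $\la_1,\dots,\la_N$,
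for all sufficiently large $N$.
\end{theorem}

\pf Put $W=\Psi\gamma C(\Psi\gamma)^{-1}$. It satisfies $dW=[A,W]$ and has the
characteristic polynomial $\mu^3-\mu+\la$. By (\ref{sol}), $W=M_eC_eM_e^{-1}$
near $e$. Hence $W$ is real and $\rho W$ is a polynomial in $\la$. By
Lemma~\ref{vac} and Theorem~\ref{normal},
\begin{equation}
\kappa(W)=\cZ,\quad\deg W^{-1}=-1\quad\mbox{near }\infty;\qquad
\pi(W)=\cP\quad\mbox{near }0. \label{W}
\end{equation}

For the finitely many $j$ with $\rho(\la_j)=0$ we take $\Phi_j^*=0$. Below, $j$
runs through the remaining $N'$ indices. Let $\mu_j$ be the real root of
$\mu-\mu^3=\la_j$ with $|\mu_j|>1$. It is a simple root. Consider
\[
f(\mu)=\rho(\mu-\mu^3)^2\,\frac{P(\mu)}{\prod_j(\mu-\mu_j)},
\]
where $P$ is a real polynomial. Put $L=3|n|+6$. We require
\begin{align*}
n>0:&\quad f=-\kappa^{-1}+O(\mu^{-L})\ \mbox{ at }\infty;\\
n<0:&\quad f=-\kappa^{-2}+O(\mu^{-L})\ \mbox{ at }\infty,\qquad
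f=\pi+O\big((\mu-\mu^3)^L\big)\ \mbox{ at }0,\pm1.
\end{align*}
The condition at $\infty$ prescribes the coefficients of $\mu^k$ in $P$ only for
$k>N'-6\deg\rho-L$, where $\deg\rho$ is the ordinary degree. The conditions at
$0,\pm1$ prescribe $P$ modulo $(\mu-\mu^3)^L$. So they can all be met when
$N'\ge6\deg\rho+4L$.

Since $f(\infty)=0$, we have $P/\prod(\mu-\mu_j)=\sum a_j/(\mu-\mu_j)$ with real
constants $a_j$. By the Cayley--Hamilton theorem,
\[
(W-\mu_jI)^{-1}=-\frac{W^2+\mu_jW+(\mu_j^2-1)I}{\la-\la_j}.
\]
The factor $\rho(\la)^2$ removes the poles of the numerator. At $\la=\la_j$ the
numerator has rank one, because $\mu_j$ is a simple eigenvalue. Also $f(W)$ is
bounded at $\infty$ by (\ref{W}). Therefore
\begin{equation}
f(W)=R_\infty+\sum_j\frac{R_j}{\la-\la_j}, \label{pf}
\end{equation}
where $R_j$ is real, has rank at most one, and satisfies $dR_j=[A(\la_j),R_j]$.

Factor $R_j$ at $z=0$ as a column times a row, and propagate the two factors by
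(\ref{lax}). In this way we can write $R_j=\la_j\Phi_j\Phi_j^{*T}$ on $D$ if
$n>0$, and $R_j=\la_j^2\Phi_j\Phi_j^{*T}$ if $n<0$.

Let $n>0$. By (\ref{W}), $f(W)+\cZ^{-1}$ has degree $\le-L$, so it contains no
term $\la^{-a}$ with $a\le n$. The coefficient of $\la^{-a}$ in (\ref{pf}) is
$Q_a$. This gives (\ref{par+}).

Let $n<0$. Since $-\cZ^{-2}=\cZ/\la$, the expansion at $\infty$ gives
$R_\infty=[\cZ]_1=-m^{2/3}E$ and $Q_2=[\cZ]_0$. The expansion at $0$ gives
\[
-m^{2/3}E-\sum_{a\ge0}\la^aQ_{1-a}=\cP+O(\la^L).
\]
This is (\ref{par-}).
\epf

We can now state the main result.

\begin{theorem}\label{main}
Fix an equation of the hierarchy and any sequence $\la_1,\la_2,\dots$ of distinct
nonzero real numbers. Let $(m,V)$, $m>0$, be a smooth solution on an open set
$\Omega\subset\R^2$ which the reciprocal coordinates $(y,t)$ of (\ref{y}) map
diffeomorphically onto a convex set. Let $\Omega_0\subset\Omega$ be compact,
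$r\ge0$ an integer and $\varepsilon>0$.

Then, for some $N$, there is a parametric solution $(\tilde m,\tilde V)$ of the
same equation with the eigenvalues $\la_1,\dots,\la_N$, defined near $\Omega_0$,
such that
\[
\|\tilde m-m\|_{C^r(\Omega_0)}+\|\tilde u-u\|_{C^r(\Omega_0)}
+\sum_a\big\|[\tilde V-V]_a\big\|_{C^r(\Omega_0)}<\varepsilon .
\]
It can be chosen of the elementary form (\ref{elem}).
\end{theorem}

\pf Choose a compact convex set $D$ in the image of $\Omega$ whose interior
contains the image of $\Omega_0$. By Theorem~\ref{normal} the form $A$ is
admissible on $D$. By Theorem~\ref{runge} it is a limit of forms $A_\nu$ of
soliton type.

The embeddings $z\mapsto(x_\nu,t)$ converge in $C^\infty(D)$ to the embedding
$z\mapsto(x,t)$. So for large $\nu$ their inverses are defined on a fixed
neighbourhood of $\Omega_0$, and they converge there in $C^\infty$. Hence the
solutions attached to $A_\nu$ by Theorem~\ref{normal} converge to $(m,V)$ in
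$C^\infty$ near $\Omega_0$, and so do the functions $u$. They are parametric by
Theorem~\ref{interp} and elementary by Theorem~\ref{closed}.
\epf

Every point of the domain of any solution has a neighbourhood to which
Theorem~\ref{main} applies. For solutions on a strip we obtain, in particular,
the following.

\begin{theorem}\label{strip}
Let $m>0$ be a smooth solution of the DP equation (\ref{DP}) or of the 5th-order
equation (\ref{fifth}) on $\R\times(t_1,t_2)$. Assume one of the following:
\begin{enumerate}
\item for each $t$, the integral $\int m^{1/3}dx$ diverges at both ends of $\R$
(for example, $m$ is periodic in $x$ or bounded away from zero);
\item the velocity $u$ of (\ref{u}) is bounded.
\end{enumerate}
Then on every compact set the solution is a $C^\infty$ limit of parametric
solutions with eigenvalues from any prescribed sequence of distinct nonzero real
numbers. These are given by (\ref{neum}) and (\ref{upar}) for the DP equation,
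and by (\ref{barg}) for the 5th-order equation.
\end{theorem}

\pf The closed form (\ref{y}) has a primitive $y$ on the strip, and $y_x>0$. So
$(y,t)$ is a diffeomorphism onto its image. In the first case the image is the
whole strip. In the second case the paths $\dot x=u$ exist on all of
$(t_1,t_2)$, and $y$ is constant along them. So the image is a product of two
intervals.
\epf

\begin{remark}\rm
The closure cannot be omitted: parametric solutions are real analytic, and smooth
solutions need not be. The approximating solutions are only asserted to be regular
near the given compact set. We give no bound for $N$ in terms of $\varepsilon$,
and we do not treat momenta which change sign.
\end{remark}

\subsection*{Comparison with the peaked stationary solutions of \cite{HQ}}

Holm and Qiao noted that the peaked functions $m=e^{\pm\frac32|x|}$ and
$m=e^{\pm3|x|}$, which satisfy (\ref{fifth}) for $x\ne0$, are not parametric.
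Near the peak they are not uniform limits of parametric solutions either. Indeed,
a positive uniform limit of solutions satisfies $m_t=Km^{-2/3}$ in the sense of
distributions. Here $m^{-2/3}=e^{a|x|}$ with $a\neq0$, and $Ke^{a|x|}$ contains
the term $2a\delta'''$. Near any other point these functions are smooth
solutions, and Theorem~\ref{main} applies to them.

\end{document}
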